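\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\de}{\delta}

\numberwithin{equation}{section}

\title[Bounded interpolation in a star-invariant subspace]
{Bounded interpolation in a star-invariant\\ subspace: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be an interpolating Blaschke product with zeros $\{a_j\}$. A theorem of Dyakonov identifies the sequences $\{f(a_j)\}$ that arise as $f$ ranges over the star-invariant subspace $K^\infty_B$. We give a short, self-contained proof, based on the Lagrange interpolation formula and a telescoping sum. It uses neither $\bmo$ nor Cohn's maximum principle, and it yields an explicit bound for the norm of the interpolating function.
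\end{abstract}

\maketitle

\section{Introduction and results}

We work on the unit disk $\D$ and on the unit circle $\T$, the latter being equipped with Lebesgue measure $m$ of total mass $1$. Functions in the {\it Hardy spaces} $H^p$ are regarded as living both on $\D$ and, through their radial limits, almost everywhere on $\T$; see \cite[Chapter II]{G}.

Fix a sequence $\{a_j\}$, finite or infinite, of distinct points in $\D$ such that the numbers
$$d_j:=1-|a_j|^2$$
have a finite sum. Its {\it Blaschke product} is
$$B:=\prod_jb_j,\qquad b_j(z):=\frac{|a_j|}{a_j}\,\frac{a_j-z}{1-\ov a_jz}$$
(with $b_j(z):=z$ if $a_j=0$), and we put $B_j:=B/b_j$. Throughout, $B$ is assumed to be {\it interpolating}, that is,
\begin{equation}\label{eqn:delta}
\de:=\inf_j|B_j(a_j)|=\inf_jd_j\,|B'(a_j)|>0.
\end{equation}
By Carleson's theorem \cite{Carl}, this holds exactly when every bounded sequence is the {\it trace} $\{f(a_j)\}$ of some $f\in H^\infty$.

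The {\it star-invariant} (or {\it model}) {\it subspaces} generated by $B$ are
$$K^p_B:=\{f\in H^p:\,\wt f\in H^p\},\qquad1\le p\le\infty,$$
where
$$\wt f:=\ov z\ov fB\quad\text{on }\T.$$
For $1<p<\infty$, the spaces $K^p_B$ and $H^p$ have the same traces on $\{a_j\}$, and these are described by the Shapiro--Shields theorem \cite{SS}. For $p=\infty$, the traces of $K^\infty_B$ fill up $\ell^\infty$ only under the restrictive {\it uniform Frostman condition}
\begin{equation}\label{eqn:frostman}
\sup_{\zeta\in\T}\sum_j\frac{d_j}{|\zeta-a_j|}<\infty;
\end{equation}
see \cite{HV} and \cite[Section 3]{C2}.

The general case was settled by Dyakonov \cite[Theorem 1.1]{D1}. His answer involves the {\it conjugate sequence} of $\{w_j\}\in\ell^\infty$, whose terms are
\begin{equation}\label{eqn:conj}
\wt w_k:=\sum_j\frac{w_j}{B'(a_j)\,(1-a_j\ov a_k)}.
\end{equation}
Each of these series converges absolutely, since $1/|B'(a_j)|\le d_j/\de$.

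\begin{thm}[Dyakonov]\label{thm:main}
Let $B$ be an interpolating Blaschke product with zeros $\{a_j\}$, and let $\{w_j\}\in\ell^\infty$. There exists $f\in K^\infty_B$ with $f(a_j)=w_j$ for all $j$ if and only if $\{\wt w_k\}\in\ell^\infty$.
\end{thm}

The proof in \cite{D1} passes through $\bmo$ and rests on two results of Cohn. One is a series representation for the functions in $K^2_B\cap\bmo$; see \cite[Lemma 3.1]{C1}. The other, which carries the real difficulty, comes from his work on the maximum principle for star-invariant subspaces. It says that a function in $K^2_B\cap\bmo$ with bounded trace is itself bounded; see \cite[Corollary 3.2]{C2}. The same two results underlie the subsequent work of Gorkin and Wick \cite{GW}, and we are aware of no earlier proof of Theorem \ref{thm:main} that avoids Cohn's maximum principle. Analogues of the theorem for smooth functions appear in \cite{D3}.

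Our purpose is to prove Theorem \ref{thm:main} from first principles. We use nothing beyond \eqref{eqn:delta} and the rudiments of $H^2$ theory; even the Carleson and Shapiro--Shields theorems are not needed. The substance lies in the following inequality, where
$$M(f):=\sup_j|f(a_j)|.$$

\begin{thm}\label{thm:bound}
Let $B$ be an interpolating Blaschke product, and let $\de$ be given by \eqref{eqn:delta}. If $f\in K^2_B$ and both $M(f)$ and $M(\wt f)$ are finite, then $f\in K^\infty_B$ and
\begin{equation}\label{eqn:bound}
\|f\|_\infty\le\frac{M(f)+M(\wt f)}{\de}.
\end{equation}
\end{thm}

In particular, the interpolating function in Theorem \ref{thm:main} has norm at most $\de^{-1}\left(\sup_j|w_j|+\sup_k|\wt w_k|\right)$. No absolute constant smaller than $1$ can be inserted on the right of \eqref{eqn:bound}. Indeed, if $B$ has a single zero $a$ and $f(z)=(1-|a|^2)/(1-\ov az)$, then $M(f)=M(\wt f)=\de=1$, while $\|f\|_\infty=1+|a|$.

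The idea is best seen when $B$ is a finite product. In that case we have
\begin{equation}\label{eqn:rational}
|B'|\,|f|\le|f'|+|(f/B)'|\quad\text{on }\T,
\end{equation}
an inequality familiar from the study of Bernstein-type estimates for rational functions (cf.\ \cite{AZ, LMR}). Expanding $f$ and $f/B$ into partial fractions, one bounds the two terms on the right by $\de^{-1}M(\wt f)|B'|$ and $\de^{-1}M(f)|B'|$, and then $|B'|$ cancels out. An infinite product may have no derivative on $\T$, so we shall replace derivatives by increments between the symmetric points $z$ and $1/\ov z$. The factor that cancels out will then be $1-|B(z)|$.

Section 2 supplies the partial fraction expansions. Both theorems are proved in Section 3.

\section{Preliminaries}

The space $K^2_B$ is the orthogonal complement of $BH^2$ in $H^2$. Since an $H^2$ function vanishing on $\{a_j\}$ belongs to $BH^2$, a function in $K^2_B$ is determined by its trace. The map $f\mapsto\wt f$ is an antilinear involution of $K^2_B$, and $|\wt f|=|f|$ a.e.\ on $\T$. Thus $\wt f$ is bounded whenever $f$ is, and $K^\infty_B=K^2_B\cap H^\infty$. We also recall the identity
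\begin{equation}\label{eqn:pick}
1-|b_j(z)|^2=\frac{d_j\,(1-|z|^2)}{|1-\ov a_jz|^2}.
\end{equation}

The only lemma we need is the Lagrange interpolation formula. It is well known, and both expansions below are also used in \cite[Section 3]{D1}. We include a direct proof; the logarithmic estimate in it is the classical one from \cite[Chapter VII]{G}.

\begin{lem}\label{lem:lagrange}
Let $\{w_j\}\in\ell^\infty$ and put $c_j:=w_j/B'(a_j)$. There is a unique $f\in K^2_B$ with $f(a_j)=w_j$ for all $j$, and it satisfies
\begin{equation}\label{eqn:lagrange}
f(z)=\sum_jc_j\frac{B(z)}{z-a_j},\qquad
\ov{\wt f(z)}=\sum_j\frac{c_j}{1-a_j\ov z}\qquad(z\in\D).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness was noted above. The Cauchy kernel $q_j(z):=(1-\ov a_jz)^{-1}$ lies in $K^2_B$, and $\wt q_j(z)=B(z)/(z-a_j)$. It is enough to show that the series
$$g:=\sum_j\ov c_jq_j$$
converges in $H^2$. Indeed, the function $f:=\wt g=\sum_jc_j\wt q_j$ will then belong to $K^2_B$ and satisfy \eqref{eqn:lagrange}, whence $f(a_k)=c_kB'(a_k)=w_k$.

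Consider the Poisson kernels $p_j:=q_j+\ov q_j-1=d_j|q_j|^2$ on $\T$. We have
$$\int_\T p_jp_k\,dm=2\operatorname{Re}q_j(a_k)-1
=\frac{1-|a_ja_k|^2}{|1-\ov a_ja_k|^2}\le\frac{d_j+d_k}{|1-\ov a_ja_k|^2}.$$
Using the symmetry in $j$ and $k$, and then \eqref{eqn:pick}, we get
$$\int_\T\Big(\sum_jd_jp_j\Big)^2dm
\le2\sum_kd_k\sum_j\frac{d_jd_k}{|1-\ov a_ja_k|^2}
=2\sum_kd_k\sum_j\left(1-|b_j(a_k)|^2\right).$$
This is finite, because $\sum_kd_k<\infty$ and the inequality $1-t\le\log(1/t)$ gives
$$\sum_{j:\,j\ne k}\left(1-|b_j(a_k)|^2\right)\le\log\frac1{|B_k(a_k)|^2}\le\log\frac1{\de^2}.$$
Since $c_j=O(d_j)$, the series $\sum_j\ov c_jp_j$ converges in $L^2$ by dominated convergence. The orthogonal projection of $L^2$ onto $H^2$ takes $p_j$ to $q_j$, so $\sum_j\ov c_jq_j$ converges in $H^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:bound} and \ref{thm:main}}

\noindent{\it Proof of Theorem \ref{thm:bound}.} Fix $z\in\D$. Lemma \ref{lem:lagrange}, applied with $w_j=f(a_j)$, shows that our $f$ satisfies \eqref{eqn:lagrange}, where $|c_j|\le M(f)\,d_j/\de$. Multiplying the second formula in \eqref{eqn:lagrange} by $\ov zB(z)$ and subtracting it from the first, we obtain
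$$f(z)-\ov zB(z)\ov{\wt f(z)}=\sum_jc_j\,\frac{B(z)}{z-a_j}\cdot\frac{1-|z|^2}{1-a_j\ov z}.$$
The modulus of $B(z)/(z-a_j)$ is $|B_j(z)|/|1-\ov a_jz|$, so \eqref{eqn:pick} yields
\begin{equation}\label{eqn:diff}
|f(z)|-|B(z)|\,|\wt f(z)|\le\frac{M(f)}{\de}\sum_j|B_j(z)|\left(1-|b_j(z)|^2\right).
\end{equation}

Now put $\beta_0:=1$ and $\beta_j:=|b_1(z)\cdots b_j(z)|$. Since $|B_j(z)|\le\beta_{j-1}$ and $1-|b_j(z)|^2\le2(1-|b_j(z)|)$, the sum in \eqref{eqn:diff} is at most
$$2\sum_j(\beta_{j-1}-\beta_j)=2\left(1-|B(z)|\right).$$
Consequently,
$$|f(z)|-|B(z)|\,|\wt f(z)|\le\frac{2M(f)}{\de}\left(1-|B(z)|\right).$$
The hypotheses are symmetric in $f$ and $\wt f$, so we also have
$$|\wt f(z)|-|B(z)|\,|f(z)|\le\frac{2M(\wt f)}{\de}\left(1-|B(z)|\right).$$
Adding these two inequalities and dividing by $1-|B(z)|>0$, we find that
$$|f(z)|+|\wt f(z)|\le\frac2\de\left(M(f)+M(\wt f)\right),\qquad z\in\D.$$
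Thus $f\in K^\infty_B$. Passing to radial limits, where $|\wt f|=|f|$ a.e., gives \eqref{eqn:bound}. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.} Let $f$ be the function provided by Lemma \ref{lem:lagrange}. It is the only element of $K^2_B$ with trace $\{w_j\}$, so the interpolation problem is solvable in $K^\infty_B$ precisely when $f$ is bounded. Setting $z=a_k$ in the second formula of \eqref{eqn:lagrange} and comparing with \eqref{eqn:conj}, we see that
$$\ov{\wt f(a_k)}=\wt w_k\quad\text{for all }k.$$
If $f$ is bounded, then so is $\wt f$, and hence $\{\wt w_k\}\in\ell^\infty$. Conversely, if $\{\wt w_k\}\in\ell^\infty$, then $M(f)$ and $M(\wt f)$ are both finite, and $f$ is bounded by Theorem \ref{thm:bound}. \qed

\medskip\noindent{\it Remark.} The second result of Cohn quoted in Section 1 can in turn be deduced from Theorem \ref{thm:bound}. Suppose that $f\in K^2_B\cap\bmo$. In the notation of Section 2,
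$$\wt f(a_j)=\int_\T\wt f\,p_j\,dm=\int_\T\ov f\cdot d_jq_j\wt q_j\,dm,$$
and $d_jq_j\wt q_j$ is a bounded analytic function of norm $1$ in $H^1$. The duality between $H^1$ and $\bmo$ (see \cite[Chapter VI]{G}) therefore gives $M(\wt f)<\infty$. If $M(f)$ is finite as well, then $f$ is bounded.

\end{document}
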